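\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{Infinitely many solutions to quasi-linear elliptic equations with critical exponential growth, without oddness and with arbitrary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an $N$-Laplace equation with a singular weight, a forcing term and a nonlinearity of critical Trudinger-Moser growth, in $\R^N$ or in any open set containing the origin. The nonlinearity need not be odd, and its critical exponents at $+\infty$ and $-\infty$ may differ. Under a condition on its lower order exponential factor, we prove that for every forcing term the equation has infinitely many solutions, provided that the coefficient of the nonlinearity is small. No symmetry of the domain or of the coefficients is required. Without forcing, there is for every $k$ a solution with exactly $k$ nodal domains. The results also hold without the weight if the data are, for example, even in $x$. The solutions minimize the energy among functions with $k$ nested peaks of alternating sign.
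\end{abstract}

\begin{keyword}
singular Trudinger-Moser inequality\sep $N$-Laplace equation\sep critical growth\sep nodal solutions\sep multiplicity without symmetry
\MSC 35J92\sep 35J20\sep 35B33\sep 46E35
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain. If $f$ is superlinear, subcritical and odd in $u$, then
\begin{equation}\label{sl}
-\Delta u=f(x,u),\qquad u\in W^{1,2}_0(\Omega),
\end{equation}
has infinitely many solutions \cite{AR}. For $N=1$ oddness is not needed \cite{Ne}. Whether it is needed for $N\ge2$ is a classical question, see \cite{St}. Wang \cite{Wa} found three nontrivial solutions, and Bahri-Lions \cite{BL} found infinitely many for perturbations of a range of odd powers. For recent work on polynomial growth we refer to \cite{MP} and to the preprint \cite{LL}. In the plane, perturbations of odd nonlinearities of subcritical exponential growth were treated by Sugimura \cite{Su} and Tarsi \cite{Ta}.

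Less is known at critical exponential growth. For $f=\lambda ue^{u^2+|u|^b}$ in a disc, Adimurthi-Yadava \cite{AY1} obtained infinitely many radial nodal solutions when $1<b<2$. They proved in \cite{AY2} that there is none when $b\le1$ and $\lambda$ is small. Blow-up of nodal solutions was studied in \cite{GN,GMNP,MTV}. Pereira \cite{Pe} found infinitely many nonradial solutions in a disc for odd $f$, and Perera \cite{Pr} found any prescribed finite number of solutions for odd $f$ and a large parameter.

This paper is concerned with the equation
\begin{equation}\label{eq}
-\Delta_Nu+V(x)|u|^{N-2}u=\lambda\frac{f(x,u)}{|x|^\beta}+h(x)\quad\text{in }\Omega ,
\end{equation}
where $N\ge2$, $0\le\beta<N$, $\lambda>0$, and $\Omega$ is any open set containing the origin. For $\Omega=\R^N$ and $f$ of critical growth it was studied by do \'O-Medeiros-Severo \cite{dMS}, Adimurthi-Yang \cite{AYa}, Yang \cite{Ya} and Lam-Lu \cite{LaLu}. These works give two solutions when $h$ is small. We shall obtain infinitely many, for $h$ of any size.

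Let $\omega$ be the area of the unit sphere. Let $B_r$ and $S_r$ be the ball and the sphere of radius $r$ centered at $0$, and write
$$p=\frac N{N-1},\qquad \kappa=N-\beta,\qquad d\mu=|x|^{-\beta}dx .$$
The inequalities of Moser and Adimurthi-Sandeep take the following form after Schwarz symmetrization and scaling.

\medskip\noindent{\bf Theorem A (\cite{Mo,AS}).} {\it Let $0\le\beta<N$ and $w\in W^{1,N}(\R^N)$. If $|\{w\ne0\}|\le|B_r|$ and $a\|\nabla w\|_N^p\le\kappa\,\omega^{1/(N-1)}$, then}
$$\int_{\{w\neq0\}}e^{a|w|^p}d\mu\le C(N,\beta)\,r^\kappa .$$

We work in the space $E=\{u\in W_0^{1,N}(\Omega):\int V|u|^Ndx<\infty\}$, with $\|u\|_E^N=\int(|\nabla u|^N+V|u|^N)dx$. Functions are extended by zero. On the potential we assume:

\medskip\noindent$(V)$ $V\ge0$ is continuous on $\R^N$, and $\|u\|_N\le C_0\|u\|_E$ on $E$. If $\beta=0$, the embedding $E\subset L^N$ is compact.

\medskip\noindent This holds if $\Omega$ is bounded, or if $\beta>0$ and $\inf V>0$. It also holds if $\inf V>0$ and $1/V\in L^{1/(N-1)}$, see \cite[Lemma 2.4]{Ya}. The function $f$ is continuous on $\R^N\times\R$ and satisfies, uniformly in $x$:

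\medskip\noindent$(H_1)$ For every $R>0$ there is $C_R$ with $|f(x,s)|\le C_R|s|^{N-1}$ for $|s|\le R$.

\smallskip\noindent$(H_2)$ There are $\alpha_\pm>0$ and $b<p$ such that, as $s\to\pm\infty$,
$$f(x,s)=\pm e^{\alpha_\pm|s|^p+g(x,s)},\qquad \frac{g(x,s)}{|s|^{1/(N-1)}}\to+\infty,\qquad g(x,s)\le|s|^b .$$

\noindent$(H_3)$ For every $n>0$, the functions $s\mapsto|f(x,\pm s)|/s^n$ are nondecreasing for large $s$.

\medskip\noindent An example is $f(s)=\pm|s|^{N-1}\exp(\alpha_\pm|s|^p+|s|^{b_\pm})$ for $\pm s\ge0$, with any $\alpha_\pm>0$ and $\frac1{N-1}<b_\pm<p$. The last hypothesis concerns symmetry in $x$.

\medskip\noindent$(S)$ $\Omega$, $V$, $h$ and $f(\cdot,s)$ are invariant under a closed subgroup $\Gamma$ of $O(N)$. If $\beta=0$, then $\Gamma$ fixes no nonzero vector.

\medskip\noindent For $\beta>0$ this is no restriction, since we may take $\Gamma=\{I\}$. For $\beta=0$ the group $\{\pm I\}$ suffices. With $F(x,s)=\int_0^sf(x,t)dt$, put
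$$J(u)=\frac1N\|u\|_E^N-\lambda\int F(x,u)\,d\mu-\int hu\,dx,\qquad A_\pm=\omega\Big(\frac\kappa{\alpha_\pm}\Big)^{N-1}.$$
As in \cite{AYa,Ya}, $J\in C^1(E,\R)$, and weak solutions of \eqref{eq} are the critical points of $J$. We identify the signs $\pm$ with $\pm1$.

\medskip\noindent{\bf Theorem 1.1.} {\it Assume $(V)$, $(H_1)$--$(H_3)$, $(S)$ and $h\in L^p(\R^N)$. There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, equation \eqref{eq} has infinitely many solutions.

More precisely, choose a sign $\sigma_1$ and let $\sigma_j=(-1)^{j-1}\sigma_1$. For every $k\ge1$ there are a $\Gamma$-invariant weak solution $u_k\in E\cap C(\Omega)$ and radii $s_1>\dots>s_k$, depending on $k$, such that $S_{s_j}\subset\Omega$ and $\sigma_ju_k>1$ on $S_{s_j}$. The sequence
$$J(u_k)-\frac1N\sum_{j=1}^kA_{\sigma_j}$$
is bounded and strictly decreasing. The number $\lambda_0$ depends only on $N$, $\beta$, $C_0$, an upper bound for $\|h\|_p$, and the constants and rates in $(H_1)$--$(H_3)$.}

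\medskip\noindent{\bf Theorem 1.2.} {\it If in addition $h=0$, then $\lambda_0$ can be chosen so that $u_k$ has exactly $k$ nodal domains for every $k$. Each of them contains one of the spheres $S_{s_j}$.}

\medskip In the whole space, the small parameter can be exchanged for a large potential.

\medskip\noindent{\bf Corollary 1.3.} {\it Let $\Omega=\R^N$, $0<\beta<N$, $\lambda=1$ and $h\in L^p(\R^N)$, and assume $(H_1)$--$(H_3)$. There is $V_0>0$ such that \eqref{eq} has infinitely many sign-changing solutions for every continuous $V\ge V_0$.}

\medskip The essential point is that $\lambda_0$ does not depend on $k$. To our knowledge, these are the first results giving infinitely many solutions at critical Trudinger-Moser growth when neither $f$ is odd nor the problem is radial. They appear to be new even for $N=2$ and $h=0$.

The lower bound on $g$ in $(H_2)$ cannot be relaxed to $g\ge|s|^{1/(N-1)}$. Indeed, take $N=2$, $\beta=0$, $V=h=0$, a disc and $\Gamma=O(2)$. Then the conclusion is false for $f=se^{s^2+|s|}$, by \cite{AY2}. We do not treat large $\lambda$, nor the case $\beta=0$ without any symmetry.

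The proof minimizes $J$ over functions with $k$ nested peaks of alternating sign. In a nonradial setting such a minimization usually fails, because two peaks of the same sign may touch. Here each peak has nearly the least energy that allows concentration at the origin, and concentration elsewhere is more expensive. So each peak must cover a whole sphere, which separates its two neighbours. The radii of the peaks decay doubly exponentially. Hence the errors are summable, and all estimates are uniform in $k$.

Several ingredients come from earlier work. The induction on the number of nodes through strict energy inequalities follows the radial theory \cite{Ne,CSS,AY1,BW}. The idea of cutting a function at a fixed level and rescaling only the emerging parts is due to Cerami-Passaseo-Solimini \cite{CPS}. The intermediate value argument in Lemma 3.3 is of the type used for nodal Nehari sets, see \cite{CCN}.

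Section 2 contains the estimates for a single peak. Section 3 sets up the minimization and analyzes its compactness. Theorem 1.1 and Corollary 1.3 are proved in Section 4, and Theorem 1.2 in Section 5.

\section{Key estimates}

Let $E_\Gamma$ be the space of $\Gamma$-invariant functions in $E$. Put $Q=1$ if $\beta>0$ and $Q=2$ if $\beta=0$. Fix $0<\delta<\min A_\pm/4$ and $\Lambda>1$ such that
\begin{equation}\label{fix}
A_\pm+\delta<Q\,\omega\Big(\frac N{\alpha_\pm}\Big)^{N-1},\qquad \frac{t^N}{2N}-C_0\|h\|_p\,t>1\quad\text{for }t\ge\Lambda-1 .
\end{equation}
Three parameters will be chosen in this order: a small $\eta>0$, a large $M>1$, and a small $\lambda$. The constants $c$, $C$ and those in $O(\cdot)$ do not depend on $\eta,M,\lambda$ or $k$. Constants $C_M$ may depend on $\eta$ and $M$. We take $M$ so large that $(H_2)$, and $(H_3)$ with $n=4N$, apply for $|s|\ge M$.

For $w\ge0$ write
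$$e(w)=\int|\nabla w|^Ndx,\qquad P(w)=e(w)+\int V(M+w)^{N-1}w\,dx .$$
A {\it peak} is a function $0\le w\in E_\Gamma$ with $P(w)<\infty$ and $|\{w>0\}|\le(C_0\Lambda/M)^N$. Each peak comes with a sign $\sigma$. We omit it from the notation and write $A=A_\sigma$, $\alpha=\alpha_\sigma$ and $\phi(x,s)=|f(x,\sigma(M+s))|$. Define
$$H(w)=\sigma\int hw\,dx,\qquad K(w)=\lambda\int\phi(x,w)w\,d\mu,\qquad \mathcal F(w)=\lambda\int\!\!\int_0^{w}\phi(x,s)\,ds\,d\mu,$$
$$\Phi(w)=\frac{e(w)}N+\frac1N\int V\big((M+w)^N-M^N\big)dx-H(w)-\mathcal F(w),\qquad G=P-H-K .$$
All these quantities are additive on functions with disjoint supports. Moreover
\begin{equation}\label{basic}
t\frac d{dt}\Phi(tw)=G(tw),\qquad \Phi\ge\frac PN-|H|-\mathcal F,\qquad 0\le\mathcal F\le K .
\end{equation}
Define $r(w)$ by $|B_{r(w)}|=|\{w>0\}|$. Then $r(w)\le C/M\le1$, and the Poincar\'e inequality gives
\begin{equation}\label{H}
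\|w\|_N+|H(w)|\le C\,r(w)\,e(w)^{1/N}.
\end{equation}
By $(H_1)$ and $(H_3)$, for every $\theta>0$,
\begin{equation}\label{F}
\int_0^s\phi(x,t)\,dt\le\theta\,s\,\phi(x,s)+C(M,\theta)\qquad(s\ge0).
\end{equation}
Finally, for $0<r\le1$ set
$$L(r)=\log\frac1{\lambda r^\kappa},\qquad \nu=\frac{p-b}{2b}.$$

\noindent{\bf Lemma 2.1.} {\it Let $w$ be a peak with $r(w)\le r\le1$, and let $L=L(r)$. If $e(w)\le A-L^{-\nu}$, then $K(w)\le e^{-L/2}$. In particular,
\begin{equation}\label{small}
e(w)\le A-\eta\quad\Longrightarrow\quad K(w)\le\eta .
\end{equation}
Also, given $R,\theta>0$, there is $q>1$ such that $\phi(x,w)w$ is bounded in $L^q(d\mu)$ among all peaks with $e((w-R)^+)\le A-\theta$.}

\medskip\noindent{\it Proof.} Note that $(H_2)$ forces $b>p-1$. Hence, by Young's inequality, for $0<\zeta<1$,
$$s\,\phi(x,s)\le e^{\alpha s^p+C_M(1+s^b)}\le\exp\big(\alpha(1+\zeta)s^p+C_M\zeta^{-b/(p-b)}\big).$$
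Take $\zeta=cL^{-\nu}$, with $c$ so small that $(1+\zeta)^{N-1}e(w)\le A$. Since $\alpha A^{1/(N-1)}=\kappa\omega^{1/(N-1)}$, Theorem A gives
$$K(w)\le C\exp(-L+C_ML^{1/2}).$$
As $L\ge\log(1/\lambda)$, this is at most $e^{-L/2}$ for small $\lambda$. For the last assertion, use $w\le R+(w-R)^+$ and apply Theorem A to $(w-R)^+$. $\hfill\Box$

\medskip The next lemma expresses that a peak of energy close to $A$ can concentrate only at the origin. Recall that the restriction of a $W^{1,N}$ function to almost every sphere $S_s$ is continuous. By Morrey's inequality in dimension $N-1$,
\begin{equation}\label{morrey}
\big(\operatorname{osc}_{S_s}w\big)^N\le Cs\int_{S_s}|\nabla w|^N .
\end{equation}

\noindent{\bf Lemma 2.2.} {\it There is $a>\alpha$ with the following property. Let $w$ be a peak with $e(w)\le A+\delta$, and put $I(w)=\int_{\{w>0\}}e^{aw^p}d\mu$.

$(i)$ Let $0<\rho\le r\le1$. Suppose that $w=0$ in $B_\rho$, and that either $r=1$ or $w=0$ outside $B_r$. Then $I(w)\le Cr^\kappa(r/\rho)^C$.

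$(ii)$ If $w$ has a zero on almost every sphere $S_s$, then $I(w)\le C$.

\noindent Moreover $K(w)\le C_M\lambda I(w)$, and $\int(\phi(x,w)w)^qd\mu\le C_MI(w)$ for some $q>1$.}

\medskip\noindent{\it Proof.} By \eqref{fix} we can choose $\alpha<a<a'$ with
$$a'\big((A+\delta)/Q\big)^{1/(N-1)}<N\omega^{1/(N-1)}.$$
The last sentence of the lemma follows from $a>\alpha$ and $(H_2)$.

For $y\ne0$, let $B$ be the ball with center $y$ and radius $d=\frac12\min\{|y|,1\}$. We claim that $\int_B|\nabla w|^N\le(A+\delta)/Q$. This is clear if $\beta>0$. If $\beta=0$, the average of the orbit $\Gamma y$ is $0$. So some point of the orbit has distance at least $|y|$ from $y$, and $B$ is disjoint from one of its images under $\Gamma$. The claim follows from the invariance of $w$.

Let $w_B$ be the mean of $w$ on $B$, and let $v=(w-w_B-R)^+$. The Poincar\'e-Sobolev inequality gives
$$\int_Bv^N\le R^{-N}\int_B|w-w_B|^{2N}\le CR^{-N}d^N .$$
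Let $\chi$ be a cut-off function for $B$ that equals $1$ on $\frac12B$, with $|\nabla\chi|\le C/d$. Then $\|\nabla(\chi v)\|_N\le((A+\delta)/Q)^{1/N}+C/R$. For a fixed large $R$, the unweighted case of Theorem A applies to $\chi v$ with the exponent $a'$. Since $aw^p\le a'v^p+C(1+w_B^p)$, we obtain
$$\int_{\frac12B\cap\{w>0\}}e^{aw^p}dx\le Ce^{Cw_B^p}\,|B\cap\{w>0\}| .$$
The weight $|x|^{-\beta}$ is comparable to a constant on $B$. Cover $\R^N\setminus\{0\}$ by balls $\frac12B$ such that the balls $B$ have bounded overlap. Summing, we get
$$I(w)\le C\exp\big(C\sup_Bw_B^p\big)\,\mu(\{w>0\})\le C\exp\big(C\sup_Bw_B^p\big)\,r(w)^\kappa .$$

If $|y|\ge1$, then $w_B\le C$ by \eqref{H}. If $|y|<1$, then $w_B$ is at most $C$ times the mean of $w$ on the shell $\{|y|/2<|x|<3|y|/2\}$. In case $(ii)$ this mean is bounded, by \eqref{morrey}. In case $(i)$, H\"older's inequality shows that the mean of $w$ on $S_s$ is at most $C(\log(s/\rho))^{1/p}$ for $s\ge\rho$. Thus $w_B^p\le C(1+\log(r/\rho))$. Both assertions follow. $\hfill\Box$

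\medskip A peak is called {\it balanced} if $e(w)\ge A/2$ and $G(w)=0$. With a suitable constant $C$, put
$$\varepsilon(r)=L(r)^{-\nu}+e^{-L(r)/2}+C\min\{r,1/M\}.$$

\noindent{\bf Lemma 2.3.} {\it Let $w$ be a peak with $r(w)\le r\le1$.

$(i)$ If $A/2\le e(w)\le3A/4$, then $G(w)\ge A/4$. If $P(w)=O(\eta)$, then $G(w)=O(\eta)$. If $e(w)\le\delta$, then $\Phi(w)\ge P(w)/N-\varepsilon(r)$.

$(ii)$ If $e(w)\ge A/2$ and $G(w)\le0$, then $G(tw)\le-(t-1)A/2$ for $t\ge1$.

$(iii)$ Let $w$ be balanced. Whenever $e(tw)\ge A/2$, the number $G(tw)$ has the sign of $1-t$, and $\Phi(tw)\le\Phi(w)$. Furthermore
$$K(w)\ge A/4,\qquad e(w)>A-\eta,\qquad \Phi(w)\ge A/N-\varepsilon(r).$$
If also $e(w)\le A+\delta$, then $(1/N-\eta)P(w)\le\Phi(w)+O(\eta)$.}

\medskip\noindent{\it Proof.} By \eqref{H} and the choice of $M$, we have $|H|\le P/8$ when $e\ge A/2$, and $|H|\le\eta$ when $e\le A+\delta$. Now $(i)$ follows from \eqref{basic}, \eqref{H} and Lemma 2.1.

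For $(ii)$, let $K_1$ be the part of $K(w)$ coming from $\{w\ge M\}$. The other part is at most $C_M\lambda$, so $G(w)\le0$ gives $K_1\ge P(w)/2$. On $\{w\ge M\}$ we have $(M+tw)/(M+w)\ge\sqrt t$, and hence $\phi(x,tw)\ge t^{2N}\phi(x,w)$ by $(H_3)$. Elsewhere $\phi(x,tw)\ge\phi(x,w)$. Since $P(tw)\le t^NP(w)$,
$$\frac{G(tw)}t-G(w)\le(t^{N-1}-1)P(w)-\frac{t^{2N}-1}2P(w)\le-(t-1)P(w).$$
This proves $(ii)$.

The first assertion of $(iii)$ follows from $(ii)$, applied to $w$ and to $tw$, and from \eqref{basic}. Next, $K=P-H\ge A/4$. So $e(w)>A-L(r)^{-\nu}\ge A-\eta$ by Lemma 2.1. Choose $t<1$ with $e(tw)=A-L(r)^{-\nu}$. Then
$$\Phi(w)\ge\Phi(tw)\ge A/N-\varepsilon(r).$$
Finally, \eqref{F} gives $\mathcal F(w)\le\eta K(w)+\eta$ for small $\lambda$. Together with $K=P-H$ and \eqref{basic}, this yields the last assertion. $\hfill\Box$

\medskip\noindent{\bf Lemma 2.4.} {\it Let $w$ be a balanced peak with $P(w)\le A+O(\eta)$. Suppose that $w=w'+w''$, where $w'$ and $w''$ are peaks with disjoint supports. Let $z$ be a peak of the same sign, with support disjoint from that of $w'$, such that $w'+z$ is a peak. Assume $P(w'')+P(z)=O(\eta)$. Then there is $t\in(0,2)$ such that $\Phi(tw)\le\Phi(w)$, the peak $tw'+z$ is balanced, and $e(tw'+z)\le A+\delta$.}

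\medskip\noindent{\it Proof.} By Lemma 2.3$(i)$, $G(tw'+z)=G(tw)+O(\eta)$ for $0<t\le2$. Fix $\tau\in(0,1)$, independent of $\eta$, with $(1+\tau)^NA<A+\delta/2$. Define $t_0<1$ by $e(t_0w)=3A/4$. Lemma 2.3 gives
$$G(t_0w)\ge A/4,\qquad G((1+\tau)w)\le-\tau A/2 .$$
So for small $\eta$ there is $t\in(t_0,1+\tau)$ with $G(tw'+z)=0$. For this $t$ we have $e(tw'+z)=e(tw)+O(\eta)\in[A/2,A+\delta]$. Also $\Phi(tw)\le\Phi(w)$ by Lemma 2.3$(iii)$. $\hfill\Box$

\section{Functionals and compactness analysis}

\subsection{The constraint and the profile of the functional}

Write $A_j=A_{\sigma_j}$ and $Tu=\max\{-M,\min\{u,M\}\}$. Let $k\ge1$, and consider $u\in E_\Gamma$ and radii
$$\infty=\rho_1>\rho_2>\dots>\rho_k>\rho_{k+1}=0$$
such that

\medskip\noindent$(A_1)$ $\|Tu\|_E\le\Lambda$;

\noindent$(A_2)$ $|u|\le M$ on $S_{\rho_j}$, in the sense of traces, for $2\le j\le k$.

\medskip\noindent Let $Z_j=\{\rho_{j+1}<|x|<\rho_j\}$, and put
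$$w_j=(\sigma_ju-M)^+\one_{Z_j},\qquad z_j=(-\sigma_ju-M)^+\one_{Z_j}.$$
By $(A_2)$ these functions belong to $E_\Gamma$. By $(A_1)$ we have $|\{|u|>M\}|\le(C_0\Lambda/M)^N$, so they are peaks. We give $w_j$ the sign $\sigma_j$ and $z_j$ the sign $-\sigma_j$. Then
\begin{equation}\label{split}
J(u)=J(Tu)+\sum_{j=1}^k\big(\Phi(w_j)+\Phi(z_j)\big).
\end{equation}
We call $(u,\rho)$ a {\it $k$-tower} if in addition

\medskip\noindent$(A_3)$ $w_j$ is balanced, $e(w_j)\le A_j+\delta$ and $e(z_j)\le\delta$, for $1\le j\le k$.

\medskip\noindent A {\it $0$-tower} is a function $u\in E_\Gamma$ that satisfies $(A_1)$ and $e((\pm u-M)^+)\le\delta$. In this case there are no $w_j$, and the two peaks $(\pm u-M)^+$ play the role of the $z_j$.

For $t\in(0,\infty)^k$ let $u_t=Tu+\sum_j\sigma_j(t_jw_j-z_j)$. By \eqref{split} and Lemma 2.3,
\begin{equation}\label{max}
J(u_t)\le J(u)\quad\text{if }e(t_jw_j)\ge A_j/2\text{ for all }j .
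\end{equation}
Let $m_k$ be the infimum of $J$ over all $k$-towers, and put
$$c_0=\inf\{J(v):v\in E_\Gamma,\ |v|\le M\},\qquad c_k=c_0+\frac1N\sum_{j=1}^kA_j .$$
By $(H_1)$, if $\lambda$ is small and $|v|\le M$, then $J(v)\ge\frac1{2N}\|v\|_E^N-C_0\|h\|_p\|v\|_E$. Hence $-\infty<c_0\le0$, and \eqref{fix} gives
\begin{equation}\label{coer}
|v|\le M,\ \ J(v)\le1\quad\Longrightarrow\quad\|v\|_E\le\Lambda-1 .
\end{equation}
In particular $m_0\le c_0$. We call a $k$-tower {\it low} if $J(u)\le c_k+\eta$.

\medskip\noindent{\bf Lemma 3.1.} {\it Every $k$-tower satisfies $J(u)\ge c_k-2\eta$, $\rho_2\le1/2$, and $\rho_{j+1}\le\rho_j/2$ for $j\ge2$. Every low $k$-tower satisfies}
$$\|Tu\|_E\le\Lambda-1,\qquad P(w_j)\le A_j+O(\eta),\qquad P(z_j)=O(\eta).$$

\noindent{\it Proof.} Put $r_1=1$ and $r_j=\rho_j$ for $2\le j\le k$. We have $K(w_j)\ge A_j/4$. If $k\ge2$ and $\rho_2\ge1$, Lemma 2.2$(i)$ with $\rho=r=1$ would give $K(w_1)\le C_M\lambda$, which is impossible for small $\lambda$. So $r_2<1$. For $j<k$ the same lemma gives
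$$A_j/4\le C_M\,e^{-L(r_j)}\,(r_j/r_{j+1})^C .$$
For small $\lambda$ this means $\log(r_j/r_{j+1})\ge cL(r_j)$. The bounds on the radii follow, and so does
$$L(r_j)\ge(1+c)^{j-1}\log(1/\lambda).$$
Since $r_j=\exp(-(L(r_j)-L(r_1))/\kappa)$, we can choose first $M$ and then $\lambda$, independently of $k$, so that
$$\sum_j\varepsilon(r_j)\le\eta .$$

By Lemma 2.3, each of the quantities
$$J(Tu)-c_0,\qquad \Phi(w_j)-\frac{A_j}N+\varepsilon(r_j),\qquad \Phi(z_j)+\varepsilon(r_j)$$
is nonnegative. By \eqref{split} their total is at most $J(u)-c_k+2\eta$. This proves the lower bound for $J(u)$. For a low tower, each of them is at most $3\eta$. The remaining estimates now follow from \eqref{coer} and Lemma 2.3. The case $k=0$ is the same, with $r=1$ for both peaks. $\hfill\Box$

\medskip Thus the inequalities in $(A_1)$ and $(A_3)$ are strict for low towers. We next show that $(A_2)$ can be made strict as well.

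\medskip\noindent{\bf Lemma 3.2.} {\it Let $(u,\rho)$ be a low $k$-tower, $k\ge1$.

$(i)$ For each $j$ there is a set of positive measure of radii $s_j\in(\rho_{j+1},\rho_j)$ such that $S_{s_j}\subset\Omega$ and $\sigma_ju>M$ on $S_{s_j}$.

$(ii)$ There is a $k$-tower $(u',\rho')$ with $J(u')\le J(u)$ and $|u'|\le M/2$ on $S_{\rho'_j}$ for $2\le j\le k$.}

\medskip\noindent{\it Proof.} Let $\mathcal C$ be the set of $s>0$ such that the trace of $u$ on $S_s$ satisfies $|u|\le M$. It is closed in $(0,\infty)$, because traces depend continuously on $s$.

Fix $j$ and put $e_j(s)=\int_{B_s}|\nabla w_j|^N$. For $s\in\mathcal C$, the sphere $S_s$ cuts $w_j$ into two peaks. One of them has $K\ge A_j/8$, and hence $e>A_j-\eta$ by \eqref{small}. By Lemma 3.1 the other has $P=O(\eta)$. So for $s\in\mathcal C$, either $e_j(s)=O(\eta)$ or $e_j(s)>A_j-\eta$.

Choose $s$ with $e_j(s)=A_j/2$, and let $I_j\subset(\rho_{j+1},\rho_j)$ be the component of $(0,\infty)\setminus\mathcal C$ that contains it. Let $Y_j=\{x:|x|\in I_j\}$. The alternative above, applied at the endpoints of $I_j$, gives $e(w_j\one_{Y_j})\ge A_j-O(\eta)$. Therefore
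\begin{equation}\label{stray}
P(w_j-w_j\one_{Y_j})=O(\eta).
\end{equation}
Then $K(w_j\one_{Y_j})\ge A_j/8$ by \eqref{small}. For small $\lambda$, Lemma 2.2$(ii)$ shows that $w_j>0$ on $S_{s_j}$ for a set of positive measure of radii $s_j\in I_j$. Now $u$ is a limit of functions in $C_c^\infty(\Omega)$, and along a subsequence the convergence is uniform on almost every sphere. So almost all of the spheres $S_{s_j}$ lie in $\Omega$. This proves $(i)$.

Fix such radii $s_j$. On the shell $\{s_{j+1}<|x|<s_j\}$ we have $\int|\nabla u|^N\le C$, by $(A_1)$ and $(A_3)$. We measure sets of radii in $(s_{j+1},s_j)$ by $ds/s$. The mean $\bar u(s)$ of $u$ on $S_s$ crosses the interval $[-M,M]$, and $\int|s\bar u'(s)|^Nds/s\le C$. Hence the set where $|\bar u|\le M/4$ has measure at least $cM^p$. By \eqref{morrey}, the set where $\operatorname{osc}_{S_s}u>M/4$ has measure at most $CM^{-N}$. For large $M$ we therefore find $\rho'_{j+1}\in(s_{j+1},s_j)$ with $|u|\le M/2$ on $S_{\rho'_{j+1}}$.

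Let $Z_j'$ be the shells defined by $\rho'$. Since the new radii lie in $\mathcal C$,
$$Y_j\subset Z'_j\subset Z_{j-1}\cup Z_j\cup Z_{j+1}$$
up to null sets. Terms with index $0$ or $k+1$ are to be omitted. With respect to $\rho'$, the two peaks of $u_t$ in $Z_j'$ are
$$(t_jw_j+z_{j-1}+z_{j+1})\one_{Z'_j}\qquad\text{and}\qquad(z_j+t_{j-1}w_{j-1}+t_{j+1}w_{j+1})\one_{Z'_j}.$$
The first involves only $t_j$. By \eqref{stray} and Lemma 2.4, we can choose $t_j<2$ so that it is balanced, has $e\le A_j+\delta$, and $\Phi(t_jw_j)\le\Phi(w_j)$. By \eqref{stray}, the second has $e=O(\eta)\le\delta$. Now take $u'=u_t$. $\hfill\Box$

\medskip\noindent{\bf Lemma 3.3.} {\it If $m_k\le c_k$ and $m_k$ is attained, then it is attained by a tower $(u,\rho)$ in which $u$ is a weak solution of \eqref{eq}. Moreover $u\in C(\Omega)$.}

\medskip\noindent{\it Proof.} By Lemma 3.2 we may choose a minimizer with $|u|\le M/2$ on the spheres $S_{\rho_j}$. For $v\in E_\Gamma$ satisfying $(A_2)$, put
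$$G_j(v)=\big\langle J'(v),\,\sigma_j(\sigma_jv-M)^+\one_{Z_j}\big\rangle=G\big((\sigma_jv-M)^+\one_{Z_j}\big).$$
This is a continuous function of $v\in E$, and it depends only on $v|_{Z_j}$.

Let $\varphi\in E_\Gamma\cap L^\infty$. For small $s>0$, the function $u_t+s\varphi$ satisfies $(A_2)$, and $G_j(u_t+s\varphi)$ depends on $t$ only through $t_j$. By Lemma 2.3$(iii)$, $G_j(u_t)$ changes sign strictly at $t_j=1$. The intermediate value theorem gives $t=t(s)\to(1,\dots,1)$ as $s\to0$, with $G_j(u_t+s\varphi)=0$ for all $j$. By Lemma 3.1, $(u_t+s\varphi,\rho)$ is a $k$-tower for small $s$. Using \eqref{max} and $J\in C^1$, we get
$$m_k\le J(u_t+s\varphi)=J(u_t)+s\langle J'(u),\varphi\rangle+o(s)\le m_k+s\langle J'(u),\varphi\rangle+o(s).$$
For $k=0$ the same holds with $u_t=u$. Replacing $\varphi$ by $-\varphi$, we find $\langle J'(u),\varphi\rangle=0$. By averaging over $\Gamma$ and by density, this extends to all $\varphi\in E$.

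Finally, $\Delta_Nu\in L^q_{\rm loc}(\Omega)$ for some $q>1$, because $\beta<N$ and $f(x,u)$ lies in $L^m_{\rm loc}$ for all finite $m$. So $u$ is locally bounded and continuous, by Serrin's theorem \cite{Se}. $\hfill\Box$

\subsection{Min-max value}

The following lemma is the only place where the lower bound on $g$ in $(H_2)$ is used.

\medskip\noindent{\bf Lemma 3.4.} {\it Let $k\ge1$. If $m_{k-1}\le c_{k-1}$ and $m_{k-1}$ is attained, then $k$-towers exist and}
$$m_k<m_{k-1}+\frac{A_k}N .$$

\noindent{\it Proof.} Let $(u,\rho)$ be the $(k-1)$-tower given by Lemma 3.3, and let $\ell\to\infty$. In this proof, constants $C_u$ may depend on $u$, $V$, $M$ and $\lambda$, but not on $\ell$. For $0<a<a'$, let $\psi_{a,a'}$ be the radial function that equals $0$ for $|x|\ge e^{-a}$, equals $1$ for $|x|\le e^{-a'}$, and is affine in $\log|x|$ in between. Then
$$e(\psi_{a,a'})=\omega(a'-a)^{1-N}.$$

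{\it Step 1: making room at the origin.} Near $0$, $u$ is bounded and $\Delta_Nu\in L^q$ with $q>1$. Testing the equation with $\psi_{\ell/2,\ell}^Nu$ gives
\begin{equation}\label{cacc}
\int_{B_{e^{-\ell}}}|\nabla u|^Ndx\le C_u\ell^{1-N}.
\end{equation}
If $k\ge2$, let $u_t$ be obtained from $u$ by scaling only the innermost peak $w_{k-1}$, by a factor $t$ near $1$. If $k=1$, let $u_t=u$. Put
$$\hat u=(1-\psi_{\ell,2\ell})\,u_t+\sigma_kM\psi_{2\ell,3\ell}.$$
By \eqref{cacc}, uniformly in $t$,
$$\|\hat u-u_t\|_E\to0,\qquad J(\hat u)\le J(u_t)+C_u\ell^{1-N}.$$
Here the lower order terms are exponentially small in $\ell$. As in Lemma 3.3, for $k\ge2$ we can choose $t=t(\ell)\to1$ so that the $(k-1)$-th peak of $(1-\psi_{\ell,2\ell})u_t$ is balanced. By \eqref{max},
\begin{equation}\label{cost}
J(\hat u)\le m_{k-1}+C_u\ell^{1-N}.
\end{equation}

{\it Step 2: inserting a peak.} Let $A=A_k$, $\alpha=\alpha_{\sigma_k}$ and $\psi=\psi_{3\ell,\,3\ell+\ell^N}$. Fix $R>NC_u$, with $C_u$ as in \eqref{cost}. Define $\gamma_0<\gamma_1$ by
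$$e(\gamma_0\psi)=\frac{3A}4,\qquad e(\gamma_1\psi)=A-R\ell^{1-N}.$$
Then
$$\alpha\gamma_1^p=\kappa\ell^N\Big(1-\frac RA\ell^{1-N}\Big)^{1/(N-1)}\ge\kappa\ell^N-CR\ell .$$
In particular, $\gamma_1^{1/(N-1)}$ is comparable to $\ell$. We integrate over the ball where $\psi=1$ and use $(H_2)$. This gives
$$\log K(\gamma_1\psi)\ge\inf_xg\big(x,\sigma_k(M+\gamma_1)\big)-(CR+3\kappa)\ell-C_u\longrightarrow+\infty .$$
For $\gamma\le\gamma_1$, the terms of $G(\gamma\psi)$ and $\Phi(\gamma\psi)$ that contain $V$ or $h$ are exponentially small in $\ell$. Hence $G(\gamma_1\psi)\to-\infty$, while $G(\gamma_0\psi)\ge A/4$ by Lemma 2.3$(i)$. Also
\begin{equation}\label{gain}
\Phi(\gamma\psi)\le\frac{A-R\ell^{1-N}}N+o(\ell^{1-N})\qquad(0\le\gamma\le\gamma_1).
\end{equation}

Let $z=0$ if $k\ge2$, and $z=(\sigma_1\hat u-M)^+$ if $k=1$. For large $\ell$ we have $P(z)=O(\eta)$, so $G(z)=O(\eta)$. Hence there is $\gamma\in(\gamma_0,\gamma_1)$ for which $\gamma\psi+z$ is balanced. Put $U=\hat u+\sigma_k\gamma\psi$, and for $k\ge2$ add the radius $\rho_k=e^{-2\ell}$. By Lemma 3.1, for large $\ell$ this is a $k$-tower, whose $k$-th peak is $\gamma\psi+z$. Since $\hat u=\sigma_kM$ on the support of $\psi$, we have $J(U)=J(\hat u)+\Phi(\gamma\psi)$. By \eqref{cost}, \eqref{gain} and the choice of $R$, $J(U)<m_{k-1}+A/N$ for large $\ell$. $\hfill\Box$

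\subsection{Minimizing sequences}

\noindent{\bf Lemma 3.5.} {\it Let $k\ge0$. Suppose that $m_k\le c_k$ and
\begin{equation}\label{strict}
m_k<m_i+\frac1N\sum_{j=i+1}^kA_j\qquad\text{for }0\le i<k .
\end{equation}
Then $m_k$ is attained.}

\medskip\noindent{\it Proof.} Let $(u^n,\rho^n)$ be a minimizing sequence of low $k$-towers. By Lemma 3.1 it is bounded in $E$. The embedding $E\subset L^N(d\mu)$ is compact: for $\beta=0$ by $(V)$, and for $\beta>0$ by Rellich's theorem and the decay of the weight. Passing to a subsequence, we may assume the following:
\begin{itemize}
\item $u^n\to u$ weakly in $E$, strongly in $L^N(d\mu)$ and almost everywhere;
\item $\rho_j^n\to\rho_j\ge0$ for $j\ge2$;
\item $K(w_j^n)$ converges for every $j$.
\end{itemize}
The function $u$ satisfies $(A_1)$, and it satisfies $(A_2)$ for every $\rho_j>0$. Define $w_j,z_j$ from $u$ and the limit radii, some shells being possibly empty. They are the weak and pointwise limits of $w_j^n,z_j^n$. By $(H_1)$,
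$$J(Tu)\le\liminf J(Tu^n).$$

Let $y^n\to y$ be one of the sequences $z_j^n$ or $tw_j^n$ with $t\le1$. Then $K(y^n)$ is bounded. Moreover $\mu(\{|u^n|>M\}\setminus B_R)\to0$ as $R\to\infty$, uniformly in $n$. By \eqref{F} and Vitali's theorem, $\mathcal F(y^n)\to\mathcal F(y)$. Also $H(y^n)\to H(y)$. Hence
\begin{equation}\label{lsc}
\Phi(y)\le\liminf\Phi(y^n).
\end{equation}
For $k=0$ this proves the lemma. So let $k\ge1$, and call $j$ {\it regular} if $K(w_j^n)\to K(w_j)$. By Vitali's theorem, $j$ is regular if $\phi(x,w_j^n)w_j^n$ is bounded in some $L^q(d\mu)$, $q>1$, along a subsequence.

{\it Regular indices.} If $j$ is regular, then $K(w_j)\ge A_j/4$, so $e(w_j)>A_j-\eta$. By lower semicontinuity, $G(w_j)\le0$. By Lemma 2.3$(i)$ there is $t_j\le1$ such that $t_jw_j$ is balanced and $e(t_jw_j)>3A_j/4$. Then $e(t_jw_j^n)\ge A_j/2$ for large $n$. So \eqref{lsc} and Lemma 2.3$(iii)$ give
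\begin{equation}\label{reg}
\Phi(t_jw_j)\le\liminf\Phi(t_jw_j^n)\le\liminf\Phi(w_j^n).
\end{equation}

{\it The other indices.} If $j$ is not regular, Lemma 2.1 shows that $\liminf e((w_j^n-R)^+)\ge A_j$ for every $R$. Now $e(w)=e(\min\{w,R\})+e((w-R)^+)$. Letting first $n\to\infty$ and then $R\to\infty$, we get $\liminf e(w_j^n)\ge e(w_j)+A_j$. Consequently
\begin{equation}\label{conc}
P(w_j)=O(\eta),\qquad \Phi(w_j)+\frac{A_j}N\le\liminf\Phi(w_j^n).
\end{equation}
If moreover $j<k$, then $\rho_{j+1}=0$, since otherwise Lemma 2.2$(i)$ would give an $L^q$ bound. In that case $w_{j'}=z_{j'}=0$ for all $j'>j$, and no such $j'$ is regular.

{\it Conclusion.} The regular indices are therefore $1,\dots,i$ for some $0\le i\le k$. For $j\le i$ we have $w_j\ne0$, so $\rho_j>0$, and these radii are distinct by Lemma 3.1. Let $\tilde u$ be obtained from $u$ by replacing $w_j$ with $t_jw_j$ for $j\le i$. By \eqref{split} and \eqref{lsc}--\eqref{conc},
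\begin{equation}\label{lim}
J(\tilde u)\le m_k-\frac1N\sum_{j=i+1}^kA_j .
\end{equation}
If $i=k$, then $\tilde u$ is a minimizing $k$-tower, and we are done. If $i=0$, then $\tilde u$ is a $0$-tower by \eqref{conc}, and \eqref{lim} contradicts \eqref{strict}.

If $0<i<k$, merge $Z_{i+1}$ into $Z_i$. In the merged region, the peak of sign $\sigma_i$ is $t_iw_i+z_{i+1}$. The peak of the opposite sign is $z_i+w_{i+1}$, which has $P=O(\eta)$. Apply Lemma 2.4 with $w=w'=t_iw_i$ and $z=z_{i+1}$. It shows that a further rescaling of $w_i$ produces an $i$-tower without increasing $J$. Again \eqref{lim} contradicts \eqref{strict}. $\hfill\Box$

\section{Infinitely many solutions}

\noindent{\it Proof of Theorem 1.1.} Fix $\eta$, $M$ and then $\lambda_0$ as required in Sections 2 and 3. These choices do not depend on $k$, and they involve only the data listed in the theorem. Indeed, the constants $C_u$ in Lemma 3.4 affect only the choice of $\ell$.

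Since $m_0\le c_0$, Lemma 3.5 shows that $m_0$ is attained. Suppose that $m_0,\dots,m_{k-1}$ are attained, and that $m_i\le c_i$ for $i<k$. Lemma 3.4 gives
$$m_i<m_{i-1}+\frac{A_i}N\qquad(1\le i\le k).$$
Hence $m_k\le c_k$, and \eqref{strict} holds. By Lemma 3.5, $m_k$ is attained. By induction this is true for every $k$.

By Lemma 3.3, $m_k=J(u_k)$ for a continuous, $\Gamma$-invariant weak solution $u_k$. Lemma 3.2$(i)$ provides the spheres $S_{s_j}$. The sequence $m_k-\frac1N\sum_{j\le k}A_j$ is strictly decreasing by Lemma 3.4, and it is at least $c_0-2\eta$ by Lemma 3.1. In particular $J(u_k)\to\infty$, so there are infinitely many distinct solutions. $\hfill\Box$

\medskip\noindent{\it Proof of Corollary 1.3.} Let $R=V_0^{1/N}\ge1$ and $v(x)=u(x/R)$. The equation for $v$ has the form \eqref{eq}, with
\begin{itemize}
\item potential $R^{-N}V(x/R)\ge1$, so that $C_0=1$;
\item nonlinearity $f(x/R,s)$, which satisfies $(H_1)$--$(H_3)$ with the same constants and rates;
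\item forcing term $R^{-N}h(x/R)$, whose $L^p$ norm is $R^{-1}\|h\|_p$;
\item parameter $\lambda=R^{-\kappa}$.
\end{itemize}
For large $V_0$, Theorem 1.1 applies with $\Gamma=\{I\}$. $\hfill\Box$

\section{Number of nodal domains}

\noindent{\it Proof of Theorem 1.2.} Let $h=0$ and $u=u_k$, with peaks $w_j,z_j$. The spheres $S_{s_j}$ are connected, and $u$ has alternating signs on them. Two of them with the same sign are separated by a third one. So they lie in $k$ different nodal domains.

Let $D$ be any nodal domain, and let $\sigma$ be the sign of $u$ on $D$. Since $u$ is continuous, $v=u\one_D$ belongs to $E$. Testing the equation with $v$ gives
\begin{equation}\label{test}
\|v\|_E^N=\lambda\int f(x,v)v\,d\mu .
\end{equation}
Put $y=(|v|-M)^+$. We claim that $e(y)>3A_\sigma/4$.

Suppose not. Choose $\alpha'>\alpha_\sigma$ and $q>1$ with $q\alpha'(3A_\sigma/4)^{1/(N-1)}\le\kappa\omega^{1/(N-1)}$, and let $q'=q/(q-1)$. By $(H_1)$ and $(H_2)$,
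$$|f(x,v)v|\le C_M|v|^N\big(1+e^{\alpha'y^p}\one_{\{y>0\}}\big).$$
H\"older's inequality, Theorem A and the embeddings of $E$ into $L^N(d\mu)$ and $L^{Nq'}(d\mu)$ now bound the right side of \eqref{test} by $C_M\lambda\|v\|_E^N$. After decreasing $\lambda_0$, independently of $k$, this is a contradiction. The claim follows.

The domain $D$ does not meet any sphere $S_{s_j}$ with $\sigma_j=-\sigma$. So it is contained in three consecutive shells $Z_{j-1}\cup Z_j\cup Z_{j+1}$ and their interfaces, where $\sigma_j=\sigma$. Here $0\le j\le k+1$, and terms with indices outside $\{1,\dots,k\}$ are omitted. Thus
$$y=(z_{j-1}+w_j+z_{j+1})\one_D .$$
By the claim and Lemma 3.1, we must have $1\le j\le k$ and
$$\int_D|\nabla w_j|^Ndx>\frac{2A_j}3 .$$
Since $e(w_j)\le A_j+\delta<4A_j/3$, each index $j$ arises from at most one nodal domain. Hence $u_k$ has at most $k$ nodal domains, and so exactly $k$. $\hfill\Box$

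\end{document}
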